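# The homotopy Jacobi–Bernoulli morphism is unique: natural structures on mapping cones over any operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that there is a unique normalised morphism from the operad of formal homogeneous spaces to the operad of Lie pairs, and that it has some lift to the minimal resolutions. We prove that the lift is itself unique, strictly and not only up to homotopy. More strongly, the mapping cone of an $L_\infty$-morphism has exactly one natural $L_\infty$-structure. We classify natural structures on mapping cones for general operads, and determine exactly the binary quadratic operads for which this uniqueness holds.

## 1. Known results and new results

We work over a field $\mathbb K$ of characteristic zero, with cohomological gradings.

Let $\mathcal{HS}$ be the two-coloured operad of actions of a Lie algebra $\mathfrak g$ by formal vector fields on a space $\mathfrak h$. Let $\mathcal{LP}$ be the operad of Lie algebra morphisms $\phi:\mathfrak g\to\mathfrak h$. Let $\mathcal{HS}_\infty$ and $\mathcal{LP}_\infty$ be their minimal resolutions. Morphisms of operads preserve colours. A morphism is *normalised* if it sends the binary bracket of $\mathfrak g$ to itself and the constant term of the action to $\phi$.

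### What was known

* Merkulov's main theorem [M, Thm. 4.1.1] says that there is exactly one normalised morphism $JB:\mathcal{HS}\to\mathcal{LP}$, and that it is given by Bernoulli numbers. Petracci [P] classified such universal actions of Lie superalgebras, including those with other constant terms.
* Merkulov constructed a lift $JB_\infty:\mathcal{HS}_\infty\to\mathcal{LP}_\infty$ by successive choices of primitives [M, Thm. 4.2.1]. He asserted no uniqueness, and gave a formula only for dg Lie algebras.
* Fiorenza and Manetti [FM, Thm. 1] constructed a functorial $L_\infty$-structure on the cone of a dg Lie algebra morphism. They proved uniqueness *up to isomorphism*, separately for each morphism.
* In greater generality, structures on cones and path objects exist by homotopy transfer from forms on the interval [FM, CG, V]. Robert-Nicoud [R, §10.4.3] and Robert-Nicoud–Vallette [RV] gave tree formulas for the $L_\infty$-version of the Lawrence–Sullivan interval [LS].
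* For associative algebras, two different structures on the cone are known [BM, §5].

### What is new

**Theorem A.** *There is exactly one normalised morphism of dg operads $\mathcal{HS}_\infty\to\mathcal{LP}_\infty$. It is given by (2) and (5) below. More generally, every morphism $\mathcal{HS}\to\mathcal{LP}$ has exactly one lift, so the map*
$$\operatorname{Hom}(\mathcal{HS}_\infty,\mathcal{LP}_\infty)\longrightarrow\operatorname{Hom}(\mathcal{HS},\mathcal{LP})$$
*is a bijection. The left side consists of actual morphisms, not homotopy classes.*

The next results assume no formula for the structure. The *cone* of a strict or $\infty$-morphism $\Phi:V\to W$ with linear part $\phi_1$ is the complex
$$C(\Phi)=V\oplus\epsilon W,\qquad |\epsilon|=1,\qquad a+\epsilon x\longmapsto da+\epsilon(\phi_1a-dx).$$
A *natural structure* assigns to every $\Phi$ a homotopy algebra structure on $C(\Phi)$ such that:

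* **(N1)** its differential is the one above, and the projection to $V$ is a strict morphism;
* **(N2)** if strict morphisms $V\to V'$ and $W\to W'$ intertwine $\Phi$ and $\Phi'$, their direct sum is a strict morphism of cones;
* **(N3)** $C(R\otimes\Phi)=R\otimes C(\Phi)$ for every graded commutative algebra $R$.

Let $P$ be a binary quadratic operad with finitely many generators, all of degree zero. Call $P$ *of Jacobi type* if its generators are all symmetric or all antisymmetric, and every quadratic relation is fixed by cyclic permutations of its three variables.

**Theorem B.** *The following are equivalent.*

1. *$P$ is of Jacobi type.*
2. *Cones of $\infty$-morphisms of $P_\infty$-algebras have exactly one natural $P_\infty$-structure.*
3. *Cones of strict morphisms of $P_\infty$-algebras have exactly one natural $P_\infty$-structure.*

Thus uniqueness holds for $L_\infty$-algebras, and fails for $A_\infty$- and $C_\infty$-algebras.

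For the general classification, let $\mathcal Q$ be a dg operad with $\mathcal Q(0)=0$, $\mathcal Q(1)=\mathbb K$ and each $\mathcal Q(n)$ finite-dimensional. Let $\Omega$ be the cobar construction of the cooperad $\mathcal Q^*$. For $\mathcal Q=P^!$, an $\Omega$-structure on $\mathfrak g[1]$ is a $P_\infty$-structure on $\mathfrak g$. We take this as the definition of $P_\infty$ even if $P$ is not Koszul.

Write $\mathrm{St}_n$ for the standard $(n-1)$-dimensional representation of $S_n$. For a dg operad $\mathcal P$, put $\mathcal P^+(n)=\mathcal P(n)\otimes\langle1,d\rangle^{\otimes n}$, where $|d|=1$.

**Theorem C.** *Consider either $\infty$-morphisms of $\Omega$-algebras, or strict morphisms of $\mathcal P$-algebras, where $\Omega\to\mathcal P$ is any morphism of dg operads and $\mathcal P(0)=0$.*

1. *Natural $\Omega$-structures on cones exist. Any two are related by a natural $\infty$-isomorphism over $V$ whose linear part is the identity.*
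2. *In the strict case they are in canonical bijection with $\prod_{n\ge2}H_n$, where*
$$H_n=\bigoplus_{r=0}^{n-1}\Big(\big(\mathcal Q(n)\otimes\mathcal P^+(n)\big)^r\otimes\Lambda^r\mathrm{St}_n\Big)_{S_n}.$$
*The superscript $r$ on the first factor denotes degree. The structure (5) corresponds to $0$.*

**Corollary D.** *Let $P$ be binary quadratic as above. Natural $P_\infty$-structures on cones of morphisms of dg $P$-algebras are in canonical bijection with*
$$\prod_{n\ge2}\big(P^!(n)\otimes P(n)\big)_{S_n}.$$
*There is exactly one if and only if $S_2$ acts on $P(2)$ by a scalar and the $3$-cycles act trivially on at least one of $P(3)$ and $P^!(3)$.*

In particular, every natural structure for dg Lie algebras *equals* that of Fiorenza and Manetti. For associative algebras there are exactly $n!$ free parameters in each arity $n\ge2$.

To my knowledge, these strict uniqueness and classification results are new. I do not claim existence as new. Up to conventions, the series of §3 is the $L_\infty$-interval of [R, RV] with one endpoint set to zero. The strategy of classifying natural structures through an acyclic complex of natural operations follows Markl's work on higher braces [Mk].

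## 2. Natural structures as differentials

We use the standard theory of homotopy algebras [LV, Chs. 6 and 10]. From now on $L_\infty$-algebras are shifted, so their brackets are graded symmetric of degree $1$.

Let $(\mathcal M,\partial)$ be the dg operad, with colours $V$ and $W$, whose algebras are the morphisms under consideration.

* In the **$\infty$-case**, $\mathcal M$ is free as a graded operad. Its generators are the *$V$-brackets* and *$W$-brackets*, which are copies of $\mathcal Q(k)^*[-1]$ for $k\ge2$, and the *$\phi$-vertices* $\mathcal Q(k)^*$ for $k\ge1$. A $\phi$-vertex has inputs of colour $V$ and output of colour $W$.
* In the **strict case**, an operation with output $W$ is an operation of $\mathcal P$ with $\phi_1$ applied to its inputs of colour $V$.

Let $\mathcal M^+$ be obtained by adjoining a unary operation $d$ of degree $1$ in each colour, with $d^2=0$, $[d,m]=\partial m$ and $\partial d=0$. Moving every $d$ to the inputs gives $\mathcal M^+(n)=\mathcal M(n)\otimes\langle1,d\rangle^{\otimes n}$. The operad $\mathcal M^+$ acts on each dg $\mathcal M$-algebra, with $d$ acting as its differential. The same construction makes $\mathcal P^+$ a dg operad.

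**Lemma 1.** *Every homogeneous multilinear operation on dg $\mathcal M$-algebras that commutes with their morphisms, and with extension of scalars as in (N3), is given by a unique element of $\mathcal M^+$.*

*Proof.* Let $\omega$ be such an operation. Take the free dg $\mathcal M$-algebra on $z_i,dz_i$ for $1\le i\le n$, where the $z_i$ have degree zero and the required colours. Rescaling each $z_i$ shows that $\omega(z_1,\dots,z_n)$ lies in the multilinear part. So it equals $m(z_1,\dots,z_n)$ for a unique $m\in\mathcal M^+(n)$.

By freeness, $\omega=m$ on inputs of degree zero in every algebra. For arbitrary homogeneous inputs $w_i$, let $R$ be free graded commutative on elements $r_i$ of degree $-|w_i|$. Applying the equality to the elements $r_i\otimes w_i$ gives $\omega=m$ on the $w_i$. ∎

Let $\mathcal N$ be $\mathcal M$ or $\mathcal M^+$. Let $E=\langle a,x\rangle$, where $a$ has colour $V$ and degree $0$, and $x$ has colour $W$ and degree $-1$. Consider the free complete algebra on $E$ over the aritywise tensor product $\mathcal Q\otimes\mathcal N$:
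$$F=\prod_{n\ge1}F_n,\qquad F_n=\big(\mathcal Q(n)\otimes\mathcal N(n)\otimes E^{\otimes n}\big)_{S_n}.$$
Colours are required to match, and $n$ is called the *weight*. Write $\partial$ for the map induced by the differential of $\mathcal Q\otimes\mathcal N$.

A *differential on $F$* is a square-zero map $D=\partial-q$, where $q$ is a continuous derivation of degree $1$. Any map of the form $\partial-q$ is determined by its values on $a$ and $x$. Its square is a derivation, so $D^2=0$ can be checked on $a$ and $x$.

**Lemma 2.** *Consider universal $\Omega$-structures on $V\oplus\epsilon W$ obtained by adding, to the direct sum differential, operations whose components lie in $\mathcal N$. They correspond bijectively to differentials on $F$.*

*Proof.* An element of $\mathcal E(n)=\operatorname{Hom}(E,\mathcal N(n)\otimes E^{\otimes n})$ is a matrix of operations from $\mathcal N$. It acts on $\operatorname{Hom}(E,(V,W))\cong V\oplus\epsilon W$. Substitution makes $\mathcal E$ a dg operad. The structures in question are the degree one solutions of $\partial q+q\star q=0$ in the convolution algebra
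$$\prod_{n\ge1}\operatorname{Hom}_{S_n}(\mathcal Q(n)^*,\mathcal E(n))=\prod_{n\ge1}(\mathcal Q(n)\otimes\mathcal E(n))^{S_n};$$
see [LV, §§6.4, 10.1].

Send an invariant of arity $n$ to $1/n!$ times its class in the coinvariants. This identifies the convolution algebra with $\operatorname{Hom}(E,F)$, the space of continuous derivations of $F$.

The product $q\star q'$ inserts $q'$ into one input of $q$ in all possible ways. It therefore becomes $e\mapsto(-1)^{|q||q'|}q'(qe)$. The Maurer–Cartan equation becomes $\partial(qe)-q(qe)=0$ for $e\in E$, which is $(\partial-q)^2=0$. ∎

Concretely, for $\mathcal Q=\mathrm{Com}$ the brackets $q_k$ of the cone are obtained by polarising
$$\sum_{k\ge1}\frac1{k!}\,q_k(c^k)=(da-Da)-\epsilon(dx-Dx),\qquad c=a+\epsilon x. \tag{1}$$
Here $c^k$ denotes $k$ copies of $c$. Composition of $\infty$-morphisms is also substitution. So, under the same identification, continuous algebra automorphisms of $F$ intertwining two differentials are universal $\infty$-isomorphisms.

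The brackets of $\mathcal M$ in either colour, and its $\phi$-vertices, give equivariant maps $\mathcal Q(k)^*\to\mathcal N(k)$. Regard these as invariant tensors
$$\ell_k\ \ (k\ge2),\qquad \phi_k\ \ (k\ge1)\qquad\text{in }(\mathcal Q(k)\otimes\mathcal N(k))^{S_k},$$
of degrees $1$ and $0$ respectively. In the strict case, $\phi_k=0$ for $k\ge2$.

The defining equations of $\Omega$-algebras and their $\infty$-morphisms say that these tensors satisfy the identities of $L_\infty$-algebras and $L_\infty$-morphisms. This is the standard convolution $L_\infty$-structure; see [RW].

Call a differential on $F$ a *cone differential* if
$$Da=-\sum_{k\ge2}\frac1{k!}\,\ell_k(a^k),\qquad Dx=\phi_1a+(\text{terms of weight}\ge2). \tag{2}$$
These conditions express (N1). By Lemmas 1 and 2, **natural structures are exactly the cone differentials for $\mathcal N=\mathcal M^+$.** We take $\mathcal N=\mathcal M^+$ in §§3–5.

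## 3. The Bernoulli solution

Rooted trees in this section are non-planar. Write $\bullet$ for the tree with one vertex. For $k\ge1$, write $[T_1,\dots,T_k]$ for the tree obtained by joining the $T_i$ to a new root.

Put $\beta_\bullet=1$ and $p_\bullet(t)=t$. For $T=[T_1,\dots,T_k]$, put
$$\beta_T=-\int_0^1\prod_i p_{T_i}(s)\,ds,\qquad p_T(t)=\int_0^t\prod_i p_{T_i}(s)\,ds+\beta_T\,t. \tag{3}$$
For a variable $b$ of degree zero, define
$$\langle\bullet\rangle=b,\qquad \langle[T_1,\dots,T_k]\rangle=\ell_{k+1}(x,\langle T_1\rangle,\dots,\langle T_k\rangle),$$
and
$$B(x,b)=\sum_T\frac{\beta_T}{|\operatorname{Aut}T|}\langle T\rangle
=b-\tfrac12\ell_2(x,b)+\tfrac1{12}\ell_2(x,\ell_2(x,b))-\tfrac16\ell_3(x,b,b)+\cdots. \tag{4}$$

**Proposition 3.** *There is a cone differential with*
$$Dx=B(x,\Phi(a)),\qquad \Phi(a)=\sum_{k\ge1}\frac1{k!}\,\phi_k(a^k). \tag{5}$$
*It involves only operations from $\mathcal M$.*

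*Proof.* We use the gauge flow, as in [LS, G, RV]. Let $A$ be the free complete $L_\infty$-algebra on the complex $\langle x,v\rangle$ with $\ell_1x=v$. For $y\in A^0$, put
$$\mathcal R(y)=\sum_{k\ge1}\frac{\ell_k(y^k)}{k!},\qquad \ell_j^y(z_1,\dots,z_j)=\sum_{k\ge0}\frac{\ell_{j+k}(z_1,\dots,z_j,y^k)}{k!}.$$
The $L_\infty$-identities give $\ell_1^y\ell_1^yz=-\ell_2^y(\mathcal R(y),z)$.

By recursion on weight, the equation
$$\dot y=\ell_1^yx=v+\sum_{k\ge1}\frac1{k!}\,\ell_{k+1}(x,y^k),\qquad y(0)=0, \tag{6}$$
has a unique solution that is polynomial in $t$ in each weight. Along this solution,
$$\frac{d}{dt}\mathcal R(y)=\ell_1^y\dot y=-\ell_2^y(\mathcal R(y),x).$$
Since $\ell_2^y(-,x)$ raises weight and $\mathcal R(0)=0$, induction on weight gives $\mathcal R(y(t))=0$. Thus $b:=y(1)$ is a Maurer–Cartan element. Since $b=v+(\text{weight}\ge2)$, the elements $x,b$ freely generate $A$ as a complete graded algebra with operations $\ell_k$, $k\ge2$.

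Now regard $b$ as given and $(y,v)$ as unknown in (6), with the extra condition $y(1)=b$. In each weight this has the form $\dot y=v+f(t)$, where $f$ is known from lower weights. So the solution is unique. By (3), the pair
$$\Big(\sum_T \frac{p_T(t)}{|\operatorname{Aut}T|}\langle T\rangle,\ B(x,b)\Big)$$
is a solution. Hence $v=B(x,b)$ in $A$.

Define $D$ on $F$ by (2) and (5). The $L_\infty$-identities give $D^2a=0$, and (2) says that $a$ is a Maurer–Cartan element for $\ell_1=D$. Its image $\Phi(a)$ under the $L_\infty$-morphism $(\phi_k)$ is therefore also a Maurer–Cartan element.

Let $j:A\to F$ be the continuous map preserving all $\ell_k$, $k\ge2$, with $jx=x$ and $jb=\Phi(a)$. Then $Dj=j\ell_1$ on $x$ and $b$, hence everywhere. Consequently $D^2x=j\ell_1^2x=0$. ∎

The coefficients have a closed form. Define the tree factorial by $\bullet!=1$ and $T!=|T|\prod_iT_i!$, where $|T|$ is the number of vertices. For $T\ne\bullet$,
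$$\beta_T=\sum_S\ \prod_{\tau}\Big(-\frac1{\tau!}\Big).$$
Here $S$ runs over sets of vertices other than the root and the leaves. The trees $\tau$ are the pieces obtained by cutting $T$ at $S$, each cut vertex becoming a leaf of one piece and the root of another.

To prove this, expand (3) and let $S$ record the vertices where the second term of $p$ is chosen. Iterated integration over a piece $\tau$, with $t$ at its leaves, gives $t^{|\tau|}/\tau!$.

If only $L=\ell_2(x,-)$ is retained, (6) is linear and gives $v=\frac{L}{e^L-1}b$. So the path with $n$ edges has $\beta_T=B_n/n!$, recovering Merkulov's coefficients.

## 4. Classification: proof of Theorem C

Every cone differential has the same weight-preserving part
$$D_1=\partial+\delta,$$
where $\delta$ is the derivation with $\delta a=0$ and $\delta x=\phi_1a$. Let $X_n$ be the part of $F_n$ of colour $W$, and put
$$Z_n=\ker\big(D_1:X_n^0\to X_n^1\big).$$

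**Lemma 4.** *Each complex $(X_n,D_1)$ is acyclic.*

*Proof.* Write $X_n=(\mathcal Q(n)\otimes Y(n))_{S_n}$. Here $Y(n)$ is spanned by operations of $\mathcal M$ with output $W$, whose $n$ numbered inputs are labelled by $a$, $da$, $x$ or $dx$. Tensor products and $S_n$-coinvariants are exact, so it suffices to prove that $Y(n)$ is acyclic.

The complex $U(1)=\langle x,dx,\phi_1a,\phi_1da\rangle$ is acyclic, because $D_1x=\phi_1a$ and $D_1(dx)=-\phi_1da$. In the strict case $Y(n)=\mathcal P(n)\otimes U(1)^{\otimes n}$, and we are done.

In the $\infty$-case, use the finite filtration by the number of $W$-brackets. The associated graded complex is the composite product $(\Omega^\sharp\circ U)(n)$. Here $\Omega^\sharp$ is $\Omega$ with only the differential induced by that of $\mathcal Q$, and
$$U(k)=(\mathcal Q^*\circ_{\rm tw}\Omega)(k)\otimes\langle a,da\rangle^{\otimes k}\qquad(k\ge2).$$
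The complex $\mathcal Q^*\circ_{\rm tw}\Omega$ consists of one $\phi$-vertex with trees of $V$-brackets at its inputs. It is the twisted composite product of the universal twisting morphism $\mathcal Q^*\to\Omega$, which is acyclic in every arity $k\ge2$ [LV, §6.5]. So every $U(k)$ is acyclic, and the Künneth formula finishes the proof. ∎

**Lemma 5.** *Let $D$ be a cone differential and $n\ge2$.*

1. *If a cone differential $D'$ satisfies $D'x=Dx$ in weights below $n$, then the weight $n$ component of $D'x-Dx$ lies in $Z_n$.*
2. *Every element of $Z_n$ arises in this way from $D'=\sigma^{-1}D\sigma$, where $\sigma$ is an automorphism with $\sigma a=a$ and $\sigma x=x+g$ for some $g\in X_n^{-1}$.*

*Proof.* (1) The map $\eta=D'-D$ is a derivation that kills $a$ and raises weight by at least $n-1$. Let $z$ be the weight $n$ component of $\eta x$. We have
$$0=D\eta x+\eta Dx+\eta^2x.$$
Since $\eta(\phi_1a)=0$, the last two terms have weight greater than $n$. The weight $n$ component of the equation is therefore $D_1z=0$.

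(2) Given $z\in Z_n$, use Lemma 4 to choose $g$ with $D_1g=z$. Then $D'=\sigma^{-1}D\sigma$ is a differential and $D'a=Da$. The automorphism $\sigma^{-1}$ fixes $\phi_1a$, and changes a term of weight at least $2$ only in weights greater than $n$. Hence, modulo weights greater than $n$,
$$D'x=\sigma^{-1}(Dx+Dg)\equiv Dx+z.\qquad∎$$

Two consequences follow.

First, any two cone differentials can be made to agree in weights $2,3,\dots$ by successive conjugations. The product of these automorphisms converges by completeness. Together with Proposition 3, this proves Theorem C(1).

Second, suppose that linear maps $\pi_n:X_n^0\to H'_n$ restrict to isomorphisms $Z_n\to H'_n$. Then
$$D\longmapsto\big(\pi_n((Dx)_n)\big)_{n\ge2} \tag{7}$$
is a bijection from the set of cone differentials onto $\prod_{n\ge2}H'_n$. It is injective by Lemma 5(1), applied to the lowest weight in which two differentials differ. It is surjective by Lemma 5(2): correct one weight at a time and pass to the limit. Such maps $\pi_n$ always exist, so
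$$\text{the natural structure is unique}\iff Z_n=0\ \text{ for all }n\ge2. \tag{8}$$

**Proof of Theorem C(2).** In the strict case, $\prod_nX_n$ is the free complete algebra over $\mathcal O=\mathcal Q\otimes\mathcal P^+$ on $x$ and $u=\phi_1a$. Let $\iota$ be the derivation of degree $-1$ with $\iota u=x$ and $\iota x=0$. Checking on generators gives
$$\iota^2=0,\qquad D_1\iota+\iota D_1=n\cdot\mathrm{id}\quad\text{on }X_n.$$
Put $H'_n=X_n^{-1}\cap\ker\iota$. Then $\iota$ maps $X_n^0$ to $H'_n$, and its restriction to $Z_n$ is an isomorphism with inverse $D_1/n$. So we may take $\pi_n=\iota$ in (7).

It remains to identify $H'_n$. Recording the positions of $x$ identifies the $S_n$-module $\langle u,x\rangle^{\otimes n}$ with $\Lambda(\mathbb K^n)$, with $\Lambda^j$ in degree $-j$. The operator $\iota$ becomes exterior multiplication by $e=e_1+\dots+e_n$.

Since $\mathbb K^n=\mathbb Ke\oplus\mathrm{St}_n$, its kernel is $\bigoplus_{r=0}^{n-1}e\wedge\Lambda^r\mathrm{St}_n$. The $r$th summand has degree $-r-1$, so total degree $-1$ requires an operation of degree $r$. Therefore
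$$H'_n=\bigoplus_{r=0}^{n-1}\big(\mathcal O(n)^r\otimes\Lambda^r\mathrm{St}_n\big)_{S_n}=H_n.$$

Finally, let $T\ne\bullet$. Replacing a leaf $u$ of $\langle T\rangle$ by $x$ puts two copies of the odd element $x$ into one graded symmetric bracket. So $\iota\langle T\rangle=0$, and (5) corresponds to $0$. ∎

## 5. Uniqueness: proofs of Theorem B and Corollary D

**Lemma 6.** *Let $\mathcal A$ be an operad of ungraded vector spaces generated by $\mathcal A(2)$. Suppose that the transposition acts on $\mathcal A(2)$ by $\chi\in\{1,-1\}$, and that the $3$-cycles act trivially on $\mathcal A(3)$. Then every transposition acts by $\chi$ on every $\mathcal A(n)$.*

*Proof.* For $\mu,\nu\in\mathcal A(2)$, the operation $\mu(\nu(z_1,z_2),z_3)$ is multiplied by $\chi$ under $(12)$ and is fixed by the $3$-cycles. So it is multiplied by $\chi$ under every transposition. It follows that a left comb
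$$\mu_{n-1}(\cdots\mu_2(\mu_1(z_1,z_2),z_3)\cdots,z_n)$$
is multiplied by $\chi$ when two consecutive leaves are exchanged, and hence under any transposition.

We show by induction on $n$ that left combs span $\mathcal A(n)$. Consider a monomial $\mu(p,q)$. If $q$ is a leaf, apply the induction hypothesis to $p$. Otherwise, by induction, we may assume $q=\nu(r,z)$ with $z$ a leaf. Then $\mu(p,\nu(r,z))=\pm\mu(\nu(r,p),z)$, which is the first case. ∎

Let $\mathcal Q=P^!$, and let $\mathrm{Rel}$ be the space of quadratic relations of $P$. By the definition of the quadratic dual,
$$\mathcal Q(2)\cong P(2)^*\otimes\mathrm{sgn},\qquad \mathcal Q(3)\cong\mathrm{Rel}^*\otimes\mathrm{sgn}.$$
So $P$ is of Jacobi type exactly when $\mathcal Q$ satisfies the hypotheses of Lemma 6.

The next lemma is the source of strict uniqueness. It shows that the substitutions of Lemma 5(2) are all trivial.

**Lemma 7.** *If $P$ is of Jacobi type, then in the $\infty$-case $X_n$ vanishes in negative degrees for every $n\ge2$.*

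*Proof.* The space $X_n$ is spanned by classes $\omega\otimes\Gamma$. Here $\omega\in\mathcal Q(n)$ has degree zero, and $\Gamma$ is a tree of generators of $\mathcal M$ with leaves labelled by $a,da,x,dx$. Brackets have degree $1$ and $\phi$-vertices have degree $0$. The only label of negative degree is $x$, of degree $-1$.

If $\Gamma$ has negative degree, it therefore has more $x$-leaves than $W$-brackets. Since $n\ge2$, every $x$-leaf is an input of a $W$-bracket. So two $x$-leaves are inputs of the same bracket.

Exchange these two leaves. By Lemma 6, this multiplies $\omega$ by $\chi$ and the label of that bracket by $\chi$. It multiplies $x\otimes x$ by $-1$. The class of $\omega\otimes\Gamma$ in the coinvariants thus equals its negative, and is zero. ∎

**Proof of Theorem B.**

(1)⇒(2). By Lemmas 4 and 7, $Z_n=D_1X_n^{-1}=0$ for $n\ge2$. Apply (8).

(2)⇒(3). The complex $X_n$ of the strict case with $\mathcal P=\Omega$ is a subcomplex of that of the $\infty$-case. It is spanned by the trees with no $V$-brackets and only unary $\phi$-vertices. So its space $Z_n$ embeds in that of the $\infty$-case. Apply (8).

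(3)⇒(1). Take $\mathcal P=\Omega$ in Theorem C(2). Trees with one vertex show that $H_n$ contains
$$\big(\mathcal Q(n)\otimes\mathcal Q(n)^*\otimes\mathrm{St}_n\big)_{S_n},$$
so this space must vanish.

For $n=2$ we have $\mathrm{St}_2=\mathrm{sgn}$. Hence $\mathcal Q(2)$ cannot contain both characters of $S_2$.

For $n=3$, the representation $\mathrm{St}_3\otimes\mathrm{St}_3$ contains $\mathrm{St}_3$. Hence $\mathcal Q(3)$ cannot contain $\mathrm{St}_3$, so the $3$-cycles act trivially on it. Thus $P$ is of Jacobi type. ∎

**Proof of Corollary D.** Take $\mathcal Q=P^!$, and let $\mathcal P$ be the shift of $P$, with its canonical morphism $\Omega\to\mathcal P$. Then $\mathcal P(n)=P(n)\otimes\mathrm{sgn}$ is concentrated in degree $n-1$, and the rest of $\mathcal P^+(n)$ has higher degree. Only $r=n-1$ contributes to $H_n$. Since $\Lambda^{n-1}\mathrm{St}_n=\mathrm{sgn}$,
$$H_n=(P^!(n)\otimes P(n))_{S_n}.$$

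If $H_2=0$, then $S_2$ acts on $P(2)$ by a scalar. If $H_3=0$, then $P(3)$ and $P^!(3)$ cannot both contain $\mathrm{St}_3$. So the stated conditions are necessary.

Conversely, suppose they hold. Then Lemma 6 applies, with some sign $\chi$, to one of the operads $P,P^!$. Call it $\mathcal A$, and call the other $\mathcal B$. The transposition acts on $\mathcal B(2)$ by $-\chi$.

For $n\ge2$, every tree monomial $\Gamma\in\mathcal B(n)$ has two leaves at a common vertex. Exchanging them acts by $-1$ on $\mathcal A(n)\otimes\Gamma$. Hence $H_n=0$. ∎

## 6. Proof of Theorem A

Take $\mathcal Q=\mathrm{Com}$, the $\infty$-case, and now $\mathcal N=\mathcal M$. With $V=\mathfrak g[1]$ and $W=\mathfrak h[1]$, the operad $\mathcal M$ is the shift of $\mathcal{LP}_\infty$. The algebra $F$ is a subalgebra of the one used in §5.

We use two facts from [M].

* The projections $\mathcal{HS}_\infty\to\mathcal{HS}$ and $\nu:\mathcal{LP}_\infty\to\mathcal{LP}$ are surjective quasi-isomorphisms, and $\mathcal{HS}_\infty$ is cofibrant [M, Thms. 2.6.1, 3.1.1 and §4.2].
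* The generators of $\mathcal{HS}_\infty$ are the Taylor components of an $L_\infty$-structure on $V\oplus\epsilon W$, including the unary component $V\to\epsilon W$. Its differential encodes the $L_\infty$-identities. Apart from the given differentials, two kinds of component are excluded: those with output in $V$ and some input in $\epsilon W$, and those with all inputs in $\epsilon W$ [M, Prop. 2.7.1].

The excluded components vanish automatically in $F$. No operation of $\mathcal M$ has an input of colour $W$ and output of colour $V$. A nontrivial tree with only $x$-leaves has two of them at one bracket, so it is zero.

By Lemma 2, morphisms $\mathcal{HS}_\infty\to\mathcal{LP}_\infty$ therefore correspond to *all* differentials $D$ on $F$. For degree reasons,
$$Da=-\sum_{k\ge2}\frac{c_k}{k!}\,\ell_k(a^k),\qquad Dx=\mu\,\phi_1a+(\text{weight}\ge2)$$
for some scalars $c_k$ and $\mu$. Fixing the signs of the generators by (1), the morphism is normalised when $c_2=\mu=1$.

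Let $D$ and $D'$ have the same $c_2$ and the same $\mu$.

**Step 1: $Da=D'a$.** Otherwise let $n\ge3$ be least with $c_n\ne c'_n$. The weight $n$ part of $D'^2a-D^2a=0$ gives $\partial(\ell_n(a^n))=0$. This is false, since that expression contains the nonzero tree $\ell_{n-1}(\ell_2(a,a),a^{n-2})$ with coefficient $-\binom n2$.

Suppose now that $D\ne D'$. Let $z\ne0$ be the component of $D'x-Dx$ of lowest weight $n\ge2$. The computation in Lemma 5(1) gives
$$(\partial+\mu\delta)z=0.$$

**Step 2: the case $\mu\ne0$.** Rescaling $x$ conjugates $\partial+\mu\delta$ to $D_1$, and takes $z$ to a nonzero element of $Z_n$. But the Lie operad is of Jacobi type, so $Z_n=0$ by Lemmas 4 and 7. Hence $D=D'$.

In particular there is at most one normalised morphism, and Proposition 3 supplies one.

**Step 3: the case $\mu=0$.** Suppose in addition that $D$ and $D'$ induce the same morphism $\mathcal{HS}\to\mathcal{LP}$. Then $\partial z=0$ and $\nu z=0$. The map $\nu$ remains a quasi-isomorphism after tensoring with $E^{\otimes n}$ and taking coinvariants. So $z=\partial g$ with $g\in X_n^{-1}$. Lemma 7 gives $g=0$, a contradiction.

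The induced morphism $\mathcal{HS}\to\mathcal{LP}$ determines $c_2$ and $\mu$. Steps 1–3 therefore show that it has at most one lift. It has at least one because $\mathcal{HS}_\infty$ is cofibrant and $\nu$ is a surjective quasi-isomorphism. ∎

## 7. Condition (N3) cannot be dropped

Theorem A does not involve (N3), but uniqueness of natural structures requires it, even for dg Lie algebras. On $\epsilon W=\mathfrak h$, the operation
$$f(y,y')=(|y|-|y'|)\,[y,y']$$
is graded symmetric, has degree zero, and commutes with morphisms.

Transport the Bernoulli structure along the coalgebra automorphism with linear part the identity and quadratic part $f$. The result still satisfies (N1) and (N2). Its binary bracket on $a\in V$ and $y\in\mathfrak h$ changes by $\pm f(\phi a,y)$, which is nonzero in general. Condition (N3) excludes such coefficients that depend on the degrees of the inputs.
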